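\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\logDM}{\mathrm{logDM}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Mod}{Mod}
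\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Logarithmic motives are modules over motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe the stable category of logarithmic motives of Binda, Park and
{\O}stv{\ae}r as a category of modules. For every perfect field $k$ and every
commutative ring $R$, the category $\logDM(k,R)$ is equivalent to the category
of modules over the logarithmic motivic cohomology spectrum in $\logSH(k)$.
Resolution of singularities is not assumed, and the characteristic need not be
invertible in $R$. When the exponential characteristic is invertible in $R$, we
show, again without resolution, that this spectrum is Voevodsky's motivic
cohomology spectrum. The categories are not generated by dualizable objects, so
the duality argument of R\"ondigs and {\O}stv{\ae}r does not apply. We use
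instead explicit pencils of curves, a shear along the support of a finite
correspondence, and descent for alterations. It follows that rational \'etale
logarithmic motives with and without transfers agree over every perfect field.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Logarithmic motives represent cohomology theories that are not
$\A^1$-invariant, such as Hodge and de Rham--Witt cohomology. Binda, Park and
{\O}stv{\ae}r constructed them in two forms: a category $\logDM$ built from
finite log correspondences \cite{BPO}, and a stable homotopy category $\logSH$
built from morphisms alone \cite{BPOh}. In $\A^1$-homotopy theory, transfers on
a spectrum amount to a module structure over motivic cohomology. We prove the
corresponding statement for the logarithmic categories.

Let $k$ be a perfect field of exponential characteristic $p$, and let $R$ be a
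commutative ring. Adding and forgetting transfers gives an adjunction between
$\PP^1$-stable categories,
\[
 \varphi^*:\logSH(k)\rightleftarrows\logDM(k,R):\varphi_*,
\]
with $\varphi^*$ symmetric monoidal. The commutative algebra
$MR=\varphi_*\one$ is the logarithmic motivic cohomology spectrum.

\begin{theorem}[Module comparison]\label{thm:main}
For every perfect field $k$ and every commutative ring $R$, the induced functor
\[
 \Mod_{MR}\bigl(\logSH(k)\bigr)\longrightarrow\logDM(k,R)
\]
is a symmetric monoidal equivalence.
\end{theorem}

In particular, the theorem holds for $R=\Z$ and $R=\mathbb F_p$ in
characteristic $p$. Park has identified $\logSH(k)$ with the category
$\mathrm{MS}(k)$ of motivic spectra of Annala, Hoyois and Iwasa \cite{Park}.
Hence $\logDM(k,R)$ is also a category of modules in $\mathrm{MS}(k)$.

\subsection*{Earlier comparisons and duality}
R\"ondigs and {\O}stv{\ae}r proved the $\A^1$-invariant module theorem in
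characteristic zero \cite{RO}. Hoyois, Kelly and {\O}stv{\ae}r proved it in
positive characteristic after inverting $p$ \cite{HKO}. Both proofs rest on
generation by dualizable objects, for which the projection formula is
automatic. Over general bases, Zhang compares $\A^1$-invariant \'etale motives
with and without transfers \cite{Z1}, and announces a description of
Voevodsky's motives as modules over the zeroth slice \cite{Z2}.

In the logarithmic setting the affine line is not dualizable, even in
characteristic zero, because its Hodge cohomology has infinite dimension. We
know of no earlier form of Theorem~\ref{thm:main} over any field. The recent
comparisons of Chen \cite{Chen} and Park \cite{Park} change the topology or the
site, and stay either among categories with transfers or among categories
without them.

\subsection*{The comparison of rings}
Voevodsky's category embeds in $\logDM(k,R)$ by a functor $\omega^*$. The
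spectrum $HR=\varphi_*\omega^*\one$ sends a log scheme $X$ to the motivic
cohomology of its interior $X^\circ$. Binda, Park and {\O}stv{\ae}r prove that
$\one\to\omega^*\one$ is an equivalence in $\logDM$ if $k$ admits resolution of
singularities, and they expect the unit to be $\A^1$-invariant in general; see
\cite[Theorem~8.2.11]{BPO} and \cite[\S1.3]{BPOh}. We remove the resolution
hypothesis away from $p$.

\begin{theorem}[Ring comparison]\label{thm:ring}
If $p$ is invertible in $R$, the canonical map $MR\to HR$ is an equivalence.
Consequently
\[
 \logDM(k,R)\simeq\Mod_{HR}\bigl(\logSH(k)\bigr)
 \simeq\Mod_{HR}\bigl(\mathrm{MS}(k)\bigr).
\]
\end{theorem}

Write $\mathrm{logDA}_{\text{\'et}}(k,\Q)$ for the full subcategory of
rational objects of $\logSH(k)$ that satisfy strict \'etale descent.

\begin{corollary}\label{cor:main}
Let $k$ be any perfect field.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
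\item Forgetting transfers is an equivalence
$\logDM(k,\Q)\simeq\mathrm{logDA}_{\textup{\'et}}(k,\Q)$.
\item Suppose $p$ is invertible in $R$. If $X$ is smooth and projective and $Y$
is a smooth scheme with a strict normal crossing boundary, then for all
$n,q\in\Z$,
\[
 \Hom_{\logDM(k,R)}\bigl(M(Y),M(X)(q)[n]\bigr)\simeq
 \Hom_{\DM(k,R)}\bigl(M(Y^\circ),M(X)(q)[n]\bigr).
\]
\end{enumerate}
\end{corollary}

\subsection*{The geometric argument}
Put $P=\PP^1/\infty$. The sheaves of correspondences to $Y\otimes P^n$ form a
prespectrum without transfers, with associated spectrum $\Phi(Y)$.
Theorem~\ref{thm:main} reduces to the invertibility of the assembly map
\begin{equation}\label{eq:assembly}
 Y\otimes\Phi(\one)\longrightarrow\Phi(Y).
\end{equation}
A chain of pencils on $\PP^1\times\PP^1$ joins the transposition of $P\otimes P$
to the identity through finite correspondences. This shows that $\Phi$ commutes
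with $P$-suspension.

Now let $Y$ be open in $\A^N$, and suspend by a variable $b\in P^N$. Near the
locus where $b$ meets the support of a correspondence, $b$ is itself a point of
$Y$. The shear $(y,u)\mapsto(y+u,u)$, with $u=b-y$, therefore replaces the
multivalued coordinate $y$ by the single-valued coordinate $b$, and so kills the
cofiber of \eqref{eq:assembly}. Rescaling $u$ degenerates the shear to the
identity, and the cofiber vanishes.

For Theorem~\ref{thm:ring} we show that $H\Q$-modules satisfy descent for
alterations, without assuming them $\A^1$-invariant. A finite correspondence
becomes a sum of graphs on an alteration, which gives the rational case. A
residue computation with power maps handles the primes different from $p$.

\subsection*{Organization and conventions}
Section~\ref{sec:formal} reduces Theorem~\ref{thm:main} to
\eqref{eq:assembly} for ordinary smooth schemes. Sections~\ref{sec:pencils}
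and~\ref{sec:support} prove that this map is invertible.
Sections~\ref{sec:alterations} and~\ref{sec:power} treat rational coefficients
and the primes different from $p$. Section~\ref{sec:end} deduces the main
results.

Schemes are separated and of finite type over $k$, apart from the local schemes
used to take stalks. A scheme without a specified boundary has the trivial log
structure. We use the same letter for a log scheme and for its unreduced
suspension spectrum or motive, and $X/Y$ denotes a cofiber. Stable categories
are $\infty$-categories.

\section{Log transfers and the assembly criterion}\label{sec:formal}
\subsection{Models and recalled results}
Let $\cS$ be the category of log schemes $X=(\underline X,\partial X)$, with
$\underline X$ smooth and $\partial X$ a strict normal crossing divisor. Put
$X^\circ=\underline X\setminus\partial X$, $\square=(\PP^1,\infty)$ and
$\A_{\mathbb N}=(\A^1,0)$. An elementary log correspondence from $U$ to $X$ is
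an integral closed $Z\subset\underline U\times\underline X$, finite and
surjective over a component of $\underline U$, whose normalization maps to $X$
as a log scheme when given the log structure pulled back from $U$.

Let $\cD$ be the category of strict Nisnevich sheaves of spectra on $\cS$. Let
$\cD^{\tr}$ be the derived category of strict Nisnevich sheaves of $R$-modules
with log transfers. Put $\cV=\logSH(k)$ and $\cW=\logDM(k,R)$. We use the
following facts; only the first two are needed for Theorem~\ref{thm:main}.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F1} There is an adjunction
$\gamma^*:\cD\rightleftarrows\cD^{\tr}:\gamma_*$, with $\gamma^*$ symmetric
monoidal and $\gamma_*$ conservative and colimit-preserving. Put
$h=\gamma_*\gamma^*$. For $X\in\cS$, the object $h(X)$ is the sheaf whose
sections form the free $R$-module on the elementary log correspondences to $X$
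\cite[Chapter~2, \S4.3 and Theorem~4.5.7]{BPO}.

\item\label{F2} The effective categories are the localizations of $\cD$ and
$\cD^{\tr}$ at the projections $X\times(\PP^n,\PP^{n-1})\to X$. The cyclic
permutation of $P^{\otimes3}$ is the identity in them, so $\cV$ and $\cW$ are
their categories of $\Omega$-spectra with respect to $P$. The objects
$X\otimes P^q$ are compact generators
\cite[\S4.7 and Chapter~5]{BPO}, \cite[Theorem~1.3.1 and \S3]{BPOh}.

\item\label{F3} For a closed immersion $Y\subset W$ of smooth schemes, put
$T_YW=W/(\mathrm{Bl}_YW,E)$, where $E$ is the exceptional divisor. In $\cV$
this object is equivalent to the Thom space of the normal bundle, naturally for
cartesian morphisms of pairs \cite[Theorem~7.5.4]{BPO}, \cite[\S1.3]{BPOh}.

\item\label{F4} There is a symmetric monoidal equivalence
$\mathrm{MS}(k)\simeq\cV$ preserving smooth schemes \cite[Theorem~1.1]{Park}.
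Smooth projective schemes are dualizable \cite[Theorem~1.1]{AHI2}. The summand
$\one_\Q^+$ of the rational sphere on which the transposition of $P\otimes P$
is the identity is the $\A^1$-invariant spectrum $H\Q$. Every rational motivic
spectrum with \'etale descent is a module over it \cite{Hoy},
\cite[\S1]{AHI2}.
\end{enumerate}

We also use the local model of a smooth pair \cite[\S3, Lemma~2.28]{MV}. If
$Z\subset V$ is cut out by the first $r$ coordinates of an \'etale map
$V\to\A^n$, there are \'etale maps
\begin{equation}\label{eq:chart}
 V\longleftarrow V'\longrightarrow Z\times\A^r
\end{equation}
that respect these $r$ coordinates and are isomorphisms over $Z$.

The next lemma is an elementary form of the $\PP^1$-homotopy and weighted
homotopy invariance of \cite{AHI1}.

\begin{lemma}\label{lem:homotopy}
Any two rational points of $\PP^1$ define homotopic maps $\one\to\PP^1$ in
$\cV$. If a map $\theta:\A^1\otimes E\to E'$ in $\cV$ is null on
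$\Gm\otimes E$, then it is null on $\{0\}\otimes E$.
\end{lemma}
\begin{proof}
Choose a third rational point $a$. Both maps factor through
$(\PP^1,a)\simeq\one$, which proves the first assertion. For the second, glue
$\theta$ to the zero map on $(\PP^1\setminus0)\otimes E$ by Zariski descent, and
compare the values at $0$ and $\infty$.
\end{proof}

Call an object $E$ of $\cV$ or $\cW$ \emph{$\A^1$-invariant} if
$\underline{\Hom}(\A^1/0,E)=0$. Such objects are closed under colimits, because
tensoring with $\A^1/0$ preserves compact objects.

\begin{lemma}\label{lem:generators}
The objects $\A_{\mathbb N}^r\times V$, with $V$ a smooth scheme, generate $\cD$
under colimits and shifts. An $\A^1$-invariant object takes every map
$X^\circ\to X$ to an equivalence.
\end{lemma}
\begin{proof}
Induct on the largest number $r$ of branches of $\partial X$ through a point.
Zariski locally, we may assume that $\partial X$ is given by $x_1\cdots x_r=0$
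in \'etale coordinates. Let $Z$ be the locus $x_1=\dots=x_r=0$. By
\eqref{eq:chart} and strict Nisnevich excision,
\[
 X/(X\setminus Z)\simeq
 (Z\times\A_{\mathbb N}^r)/\bigl(Z\times(\A_{\mathbb N}^r\setminus0)\bigr).
\]
Both complements have fewer branches, which proves the first assertion.

An $\A^1$-invariant object inverts $X\times\A^1\to X\times\square$. By excision
it inverts $X\times\Gm\to X\times\A_{\mathbb N}$. This proves the second
assertion for the generators. The same induction gives the general case, since
taking interiors preserves Nisnevich squares.
\end{proof}

Thus the $\A^1$-invariant objects of $\cW$ form the image of the embedding
$\omega^*$ of $\DM(k,R)$, where $(\omega^*E)(X)=E(X^\circ)$. The map
$\one\to\omega^*\one$ is the $\A^1$-localization of the unit.

\subsection{Prespectra of correspondences}
A prespectrum in $\cD$ is a sequence of objects $E_n$ with maps
$E_n\otimes P\to E_{n+1}$. By \ref{F2}, $\cV$ is a localization of the category
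of prespectra, with localization functor
\[
 LE=\colim_n\,\Sigma^\infty E_n\otimes P^{-n}.
\]
Let $L^{\tr}$ be the corresponding localization for $\cD^{\tr}$ and $\cW$. The
functor $h$ is lax symmetric monoidal and receives the graph map $\id\to h$.
This gives assembly maps $K\otimes h(X)\to h(K\otimes X)$, and similarly on the
right. For $X\in\cD$, the right assembly maps make $h(X\otimes P^\bullet)$ a
prespectrum. Define
\begin{align*}
 \Phi(X)&=L\,h(X\otimes P^\bullet),\\
 Q(X)&=\cofib\bigl(X\otimes\Phi(\one)\to\Phi(X)\bigr),\\
 Q_Y(X)&=\cofib\bigl(Y\otimes\Phi(X)\to\Phi(Y\otimes X)\bigr).
\end{align*}
These are colimit-preserving functors $\cD\to\cV$ of $X$, and each inherits
left assembly maps. There is a cofiber sequence
\begin{equation}\label{eq:pi}
 Y\otimes Q(X)\longrightarrow Q(Y\otimes X)\xrightarrow{\ \pi\ }Q_Y(X).
\end{equation}
The definition of $\Phi$ forgets transfers \emph{before} localizing. That this
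order does not matter is part of the next statement.

\begin{proposition}[Assembly criterion]\label{prop:criterion}
Suppose $Q=0$. Then $\Phi(X)\simeq\varphi_*\varphi^*X$ for $X\in\cD$, and
Theorem~\ref{thm:main} holds.
\end{proposition}
\begin{proof}
Write $F_m$ for the free prespectrum in level $m$. The $L^{\tr}$-equivalences
are generated by the maps
\[
 F_{m+1}\gamma^*(X\otimes P)\longrightarrow F_m\gamma^*X
 \qquad\text{and}\qquad F_m\gamma^*f,
\]
where $X\in\cS$ and $f$ is one of the projections in \ref{F2}. Consider the
colimit-preserving functor $L\gamma_*$, with $\gamma_*$ applied levelwise. It
inverts the first kind of map, which is an equivalence above level $m$. It sends
the second kind to $\Phi(f)\otimes P^{-m}$. By hypothesis
$\Phi(f)\simeq f\otimes\Phi(\one)$, which is invertible in $\cV$.

Hence $L\gamma_*$ inverts all $L^{\tr}$-equivalences. On local
$\Omega$-spectra, $\gamma_*$ is $\varphi_*$. The exchange map
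$L\gamma_*\to\varphi_*L^{\tr}$ is therefore an equivalence. It respects left
assembly maps, since it is the mate of a commutative square of $\cD$-linear
left adjoints. Evaluating it on $F_0\gamma^*X$ gives the first assertion, and
shows that
\[
 X\otimes MR\longrightarrow\varphi_*\varphi^*X
\]
is an equivalence. The same follows for $X\otimes P^q$, as $P$ is invertible.

By \ref{F2}, $\varphi_*$ is conservative and preserves colimits. The displayed
map is the unit of the adjunction $\Mod_{MR}(\cV)\rightleftarrows\cW$ on a free
module. So the unit is invertible on generators, hence everywhere. A fully
faithful functor with a conservative right adjoint is an equivalence.
\end{proof}

\subsection{Removing the log structure}
\begin{proposition}\label{prop:log}
If $Q(V)=0$ for every smooth scheme $V$, then $Q=0$.
\end{proposition}
\begin{proof}
Put $A=\A_{\mathbb N}^r$ and $G=\Gm^r$. We claim that the action of $G$ on $A$
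gives an equivalence from the bar construction,
\begin{equation}\label{eq:bar}
 \bigl|A\otimes G^{\otimes\bullet}\otimes h(G\times V)\bigr|
 \xrightarrow{\ \simeq\ }h(A\times V).
\end{equation}
Take the stalk at a henselian local $U$ with boundary equations
$t_1,\dots,t_s$. The group $G(U)$ acts freely on $A(U)$. The orbits are
represented by the $r$-tuples $m$ of monomials in the $t_i$. Thus
\eqref{eq:bar} becomes
\[
 \bigoplus_m h(G\times V)(U)\longrightarrow h(A\times V)(U),
 \qquad (m,Z')\longmapsto m\cdot Z'.
\]

Let $Z$ be an elementary log correspondence from $U$ to $A\times V$. Its
normalization $Z^\nu$ is integral and finite over $U$, hence local. Its
$A$-coordinates are sections of the log structure pulled back from $U$. They
therefore have a unique expression $m\cdot u$, with $m$ as above and
$u\in G(Z^\nu)$. Let $Z'$ be the image of $Z^\nu$ in $U\times G\times V$
determined by $u$. Multiplication by $m$ is invertible over the generic point of
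$U$, so $Z=m\cdot Z'$ with multiplicity one, and $(m,Z')$ is unique. The map is
thus a bijection on bases, proving the claim.

Formula \eqref{eq:bar} is natural in $V$ and compatible with right assembly. It
also holds for the functor $X\mapsto X\otimes h(P^n)$. Hence $Q(A\times V)$ is a
colimit of the objects $A\otimes G^{\otimes j}\otimes Q(G\times V)$, which
vanish. Apply Lemma~\ref{lem:generators}.
\end{proof}

\section{Pencils and the Tate object}\label{sec:pencils}
\subsection{The transposition}
Two finite correspondences from $V$ to $V'$ will be called \emph{homotopic} if
their difference is a sum of terms $\alpha|_a-\alpha|_b$, where $\alpha$ is a
finite correspondence from $\PP^1\times V$ to $V'$ and $a,b\in\PP^1(k)$. The
same term applies to maps between direct summands. The correspondence $\alpha$
must be finite over the whole of $\PP^1\times V$.

\begin{proposition}\label{prop:swap}
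The transposition of $P\otimes P$ is homotopic to the identity.
\end{proposition}
\begin{proof}
We work with correspondences from $\Pi=\PP^1\times\PP^1$ to itself, with
coordinates $(x,y)$ on the source and $(z,w)$ on the target. Write $\equiv$ for
equality modulo homotopy and modulo correspondences independent of $x$ or of
$y$. The latter vanish on the summand $P\otimes P$ of the source.

Suppose two families $F,F'$ of bihomogeneous forms in $(z,w)$ have finitely many
common zeros on every geometric fibre. Their common zero scheme is then finite
and flat over the parameter scheme. It defines a correspondence $[F,F']$, which
commutes with base change and satisfies $[F_1F_2,F']=[F_1,F']+[F_2,F']$.

For a pencil $\phi=(\phi_0,\phi_1)$ of forms on the target, put
$\phi(x)=x_0\phi_1-x_1\phi_0$. If no geometric member of $\phi$ shares a
component with a member of $\psi$, put
\[
 \langle\phi,\psi\rangle=[\phi(x),\psi(y)].
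\]
For the pencils $z=(z_0,z_1)$ and $w=(w_0,w_1)$, the identity is
$\langle z,w\rangle$ and the transposition is $\langle w,z\rangle$.

\emph{Step 1.} Suppose the members of $\psi$ are the lines of one ruling, and no
member of $\phi$ or $\phi'$ contains such a line. Then
\begin{equation}\label{eq:move}
 \langle\phi,\psi\rangle\equiv\langle\phi',\psi\rangle,
 \qquad
 \langle\psi,\phi\rangle\equiv\langle\psi,\phi'\rangle.
\end{equation}
By symmetry it suffices to treat the first relation, for the lines
$w=\text{constant}$. Let $n$ exceed the sum of the $z$-degrees of $\phi$ and
$\phi'$. For $[s:t]\in\PP^1$ put
\[
 F=s\,\phi(x)\,\phi'_0\,z_0^n+t\,\phi'(x)\,\phi_0\,z_1^n .
\]
On each line of the ruling, the coefficients of $s$ and $t$ are nonzero binary
forms with no monomial in common. So $F$ never vanishes on a whole line, and
$[F,\psi(y)]$ is a homotopy. Its values at $t=0$ and $s=0$ are
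$\langle\phi,\psi\rangle$ and $\langle\phi',\psi\rangle$, up to terms
independent of $x$.

\emph{Step 2.} In the affine coordinates $z=z_1/z_0$ and $w=w_1/w_0$, consider
the pencil of bidegree $(2,3)$
\[
 \chi=(z^2-w^3,\ z^2w^3+zw+1).
\]
The only member through $(\infty,\infty)$ is $\chi_0$, which is geometrically
irreducible of bidegree $(2,3)$. Every other member has the form
$\alpha\chi_0+\chi_1$, and contains neither line at infinity. On the line
$z=a\neq0$ its coefficient of $w$ is $a$. On the line $w=a\neq0$ its coefficient
of $z$ is $a$. On the lines $z=0$ and $w=0$ its constant term is $1$. Thus no
member of $\chi$ contains a line of either ruling, or a curve of bidegree
$(1,1)$ through $(\infty,\infty)$.

Let $\bar z=(z_1,z_0)$, and consider the forms of bidegree $(1,1)$
\[
 F'=s\,z_0\,w(y)+t\,w_0\,\bar z(y).
\]
In affine coordinates $F'=sy_0\,w-ty_1\,z+(ty_0-sy_1)$. The three coefficients
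have no common zero $([s:t],y)$ in $\PP^1\times\PP^1$, and $F'$ vanishes at
$(\infty,\infty)$. Each component of $F'=0$ is therefore a line of a ruling or a
curve of bidegree $(1,1)$ through $(\infty,\infty)$. Hence $[\chi(x),F']$ is a
homotopy. Discarding terms independent of $y$, it gives
$\langle\chi,w\rangle\equiv\langle\chi,\bar z\rangle$.

\emph{Step 3.} Combining this with three instances of \eqref{eq:move} gives
\[
 \langle z,w\rangle\equiv\langle\chi,w\rangle\equiv\langle\chi,\bar z\rangle
 \equiv\langle w,\bar z\rangle\equiv\langle w,z\rangle .\qedhere
\]
\end{proof}

The next lemma is used only in Section~\ref{sec:power}. It is a projective
version of the pencil used for power maps in \cite[Lemma~4.5]{Z1}.

\begin{lemma}\label{lem:power}
The power map $u_\ell:x\mapsto x^\ell$ acts by $\ell$ on the reduced motive of
$\PP^1$ in $\cW$.
\end{lemma}
\begin{proof}
Consider the binary form in $z$
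\[
 s\,(x_0^\ell z_1-x_1^\ell z_0)\,z_0^{\ell+1}+t\,(x_0z_1-x_1z_0)^\ell\,z_1^2 .
\]
Its two summands have no monomial in common, so it is never zero. Its divisor is
a homotopy from $u_\ell$ to $\ell\cdot\id$, up to constant correspondences.
Apply Lemma~\ref{lem:homotopy}.
\end{proof}

\subsection{Suspension and collapse}
\begin{lemma}\label{lem:stable}
For $X\in\cD$, the assembly map $P\otimes\Phi(X)\to\Phi(P\otimes X)$ is an
equivalence. The same holds for $Q$. In particular, $Q(P^N)=0$ for $N\geq0$.
\end{lemma}
\begin{proof}
Put $\Theta=\Sigma^\infty\gamma_*:\cD^{\tr}\to\cV$. A map
$\PP^1\otimes E\to E'$ in $\cD^{\tr}$ gives, by assembly, a map
$\PP^1\otimes\Theta(E)\to\Theta(E')$. By Lemma~\ref{lem:homotopy} and
Proposition~\ref{prop:swap}, every permutation of the factors of $P^n$
therefore acts as the identity on $\Sigma^\infty h(X\otimes P^n)$ in the
homotopy category.

Put $E_n=\Sigma^\infty h(X\otimes P^n)\otimes P^{-n}$, with transition maps
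$t_n:E_n\to E_{n+1}$. Then $\Phi(X)=\colim E_n$ and
$P^{-1}\otimes\Phi(P\otimes X)=\colim E_{n+1}$. The assembly map is the colimit
of compatible maps $a_n:E_n\to E_{n+1}$. Here $a_n$ inserts a factor $P$ in the
first position, whereas $t_n$ inserts it in the last. By the first paragraph,
$a_n=\epsilon_nt_n$, where $\epsilon_n$ is an automorphism of $\one$ coming
from reordering invertible factors.

Let $K$ be compact. An element of $[K,E_n]$ killed by $a_n$ is killed by $t_n$,
and the image of $a_n$ equals that of $t_n$. So the map induced on the colimits
of these groups is bijective. Compact generation proves the assertion for
$\Phi$. The others follow, since $Q(\one)=0$.
\end{proof}

Put $T=\A^1/\Gm=\PP^1/(\PP^1\setminus0)$ in $\cD$, so that
$T^N=\A^N/(\A^N\setminus0)$. Let $c:P^N\to T^N$ be the collapse map. It is not
an equivalence in $\cV$ for $N>0$. The following splitting is an analogue of
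the Bass fundamental theorem of \cite{AHI1}.

\begin{lemma}\label{lem:split}
Let $F$ be $Q$ or $Q_Y$. For $X\in\cD$, the map
$F(X\otimes P^N)\to F(X\otimes T^N)$ is a split monomorphism.
\end{lemma}
\begin{proof}
By iteration, assume $N=1$. The fibre of $c$ is
$j:(\PP^1\setminus0)/\infty\to P$. Let $v$ be the coordinate on
$\PP^1\setminus0$ that vanishes at $\infty$. In this coordinate, the morphism
\[
 \PP^1\times\A^1\longrightarrow\PP^1,\qquad(s,v)\longmapsto s+v,
\]
is the inclusion for $s=0$ and is constant for $s=\infty$. A constant map
vanishes on the reduced summand. Assembly and Lemma~\ref{lem:homotopy} show that
$F(X\otimes j)$ is null, which proves the lemma.
\end{proof}

\section{Supports and the assembly map}\label{sec:support}
\subsection{Open subschemes of affine space}
Let $V'\subset V$ be an open immersion of smooth schemes, and let $U$ be
henselian local. An elementary correspondence from $U$ is a local scheme. Hence
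$h(V/V')$ is a discrete sheaf. Its stalk at $U$ is free on the elementary
correspondences whose closed point maps into $V\setminus V'$.

For two such quotients $K$ and $K'$, the assembly map
$K\otimes h(K')\to h(K\otimes K')$ sends basis elements to distinct basis
elements, so it is injective. These statements pass to tensor products and to
direct summands such as $P^n$. For such $K$ and a smooth scheme $Y$, the objects
$Q(K)$ and $Q_Y(K)$ are therefore obtained by applying $L$ to the prespectra of
discrete sheaves
\begin{equation}\label{eq:discrete}
 q(K)=\frac{h(K\otimes P^\bullet)}{K\otimes h(P^\bullet)},
 \qquad
 q_Y(K)=\frac{h(Y\otimes K\otimes P^\bullet)}{Y\otimes h(K\otimes P^\bullet)}.
\end{equation}
Mapping spaces between prespectra of discrete sheaves are discrete, so
identities between their maps can be checked on stalks.

\begin{proposition}\label{prop:open}
If $Y\subset\A^N$ is open, then $Q(Y)=0$.
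\end{proposition}
\begin{proof}
Consider the formula
\[
 \sigma_\mu(y,u)=(y+\mu u,\ u),\qquad(\mu,y,u)\in\A^1\times Y\times\A^N.
\]
It takes values in $Y\times\A^N$ on an open neighbourhood of $u=0$. By Zariski
excision it defines a map
$\sigma:\A^1\otimes Y\otimes T^N\to Y\otimes T^N$, with $\sigma_0=\id$. Let
$\theta$ be the composite
\[
 \A^1\otimes Q(Y\otimes P^N)\longrightarrow Q(\A^1\otimes Y\otimes P^N)
 \xrightarrow{\ \sigma c\ }Q(Y\otimes T^N)\xrightarrow{\ \pi\ }Q_Y(T^N),
\]
and let $\theta_\mu$ be its value at $\mu$. All these maps come from maps of the
prespectra \eqref{eq:discrete}.

\emph{The map $\theta_1$ is null.} Put $B=(\PP^1)^N$. Translation
$(y,b)\mapsto(y,b-y)$ is an automorphism of $Y\times B$ and induces an
automorphism $\tau$ of $Y\otimes P^N$. The composite
\[
 Y\times B\longrightarrow Y\otimes P^N
 \xrightarrow{\ \sigma_1c\tau\ }Y\otimes T^N
\]
collapses the complement of the locus $b=y$. Near that locus it is
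$(y,b)\mapsto(b,b-y)$. We claim that the induced map
\begin{equation}\label{eq:support}
 B\otimes h(Y\otimes P^n)\longrightarrow h(Y\otimes T^N\otimes P^n)
\end{equation}
lands in the subsheaf $Y\otimes h(T^N\otimes P^n)$.

It suffices to check this with $(\PP^1)^n$ in place of $P^n$. Let $U$ be
henselian local and let $b\in B(U)$. Let $Z$ be an elementary correspondence
from $U$, with coordinates $(y,e):Z\to Y\times(\PP^1)^n$. The image of
$b\otimes Z$ is zero unless $b=y$ at the closed point of $Z$. In that case $b$
sends the closed point of $U$ into the open subscheme $Y\subset B$, so
$b\in Y(U)$. The image is then $b\otimes(b-y,e)_*Z$. This proves the claim.

It follows that \eqref{eq:support} induces the zero map
$P^N\otimes q(Y)\to q_Y(T^N)$. Applying $L$, the composite
\[
 P^N\otimes Q(Y)\longrightarrow Q(Y\otimes P^N)\xrightarrow{\ Q(\tau)\ }
 Q(Y\otimes P^N)\xrightarrow{\ \theta_1\ }Q_Y(T^N)
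\]
is null. The first arrow is invertible by Lemma~\ref{lem:stable}, and the second
is an automorphism. Hence $\theta_1$ is null.

\emph{The map $\theta_0$ is null.} Let $m_\mu$ denote scaling by a unit $\mu$ on
$P^N$ and on $T^N$. It commutes with $c$ and $\pi$, and
$\sigma_\mu=m_\mu^{-1}\sigma_1m_\mu$. Thus
$\theta_\mu=m_\mu^{-1}\theta_1m_\mu$ on the stalks of \eqref{eq:discrete}, for
every $\mu\in\Gm(U)$. In other words, the restriction of $\theta$ to $\Gm$
factors as
\[
 \Gm\otimes Q(Y\otimes P^N)\longrightarrow\Gm\otimes Q(Y\otimes P^N)
 \xrightarrow{\ \id\otimes\theta_1\ }\Gm\otimes Q_Y(T^N)
 \longrightarrow Q_Y(T^N),
\]
where the outer maps are $\mu\otimes a\mapsto\mu\otimes m_\mu a$ and
$\mu\otimes a\mapsto m_\mu^{-1}a$. This restriction is null, so $\theta_0$ is
null by Lemma~\ref{lem:homotopy}.

\emph{Conclusion.} The map $\theta_0$ is the composite
\[
 Q(Y\otimes P^N)\xrightarrow{\ \pi\ }Q_Y(P^N)\xrightarrow{\ c\ }Q_Y(T^N).
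\]
The first arrow is an equivalence by \eqref{eq:pi}, because $Q(P^N)=0$. The
second is a split monomorphism by Lemma~\ref{lem:split}. Therefore
$P^N\otimes Q(Y)\simeq Q(Y\otimes P^N)=0$.
\end{proof}

\subsection{General smooth schemes}
\begin{theorem}\label{thm:assembly}
The functor $Q$ is zero.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:log}, it suffices to treat a smooth scheme $V$. By
Zariski descent, we may assume that $V$ is closed in an open $Y\subset\A^N$,
where it is cut out by $r$ members of a system of \'etale coordinates. Then
\eqref{eq:chart} gives $Y/(Y\setminus V)\simeq V\otimes T^r$ in $\cD$.
Proposition~\ref{prop:open} applies to $Y$ and to $Y\setminus V$, so
$Q(V\otimes T^r)=0$. By Lemmas~\ref{lem:stable} and~\ref{lem:split},
$P^r\otimes Q(V)$ is a retract of this object.
\end{proof}

With Proposition~\ref{prop:criterion}, this gives the level presentation
\begin{equation}\label{eq:levels}
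 MR\simeq\colim_n\,\Sigma^\infty h(P^n)\otimes P^{-n}.
\end{equation}

\section{Alterations and rational coefficients}\label{sec:alterations}
In this section $H=H\Q$, and $E$ is any $H$-module in $\cV$. For $Z$ closed in a
smooth scheme $W$, let $E_Z(W)$ be the bigraded group of maps
$W/(W\setminus Z)\to E\otimes P^*[*]$, and put $E(W)=E_W(W)$. For $E=H$ these
are the usual rational motivic cohomology groups with supports. There are
products $H_Z(W)\otimes E_{Z'}(W)\to E_{Z\cap Z'}(W)$.

\subsection{The action of proper correspondences}
Actions of this kind were constructed for Hodge cohomology in \cite{CR} and for
reciprocity sheaves in \cite{BRS}. We need one for an arbitrary $E$.

\begin{lemma}\label{lem:diagonal}
Let $Y\subset W$ be a closed immersion of smooth schemes. The diagonal
$T_YW\to T_YW\otimes W$ factors in $\cV$ through $T_YW\otimes Y$. Consequently,
if $e\in E(W)$ restricts to zero on $Y$, then $[Y]\cdot e=0$ in $E_Y(W)$.
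\end{lemma}
\begin{proof}
Apply \ref{F3} to the cartesian morphisms of pairs
\[
 (W,Y)\xrightarrow{\ \Delta\ }(W\times W,\,Y\times W)
 \longleftarrow(W\times Y,\,Y\times Y).
\]
On normal bundles the first factors through the second, by the diagonal of $Y$.
This proves the first assertion. Since $H$ is $\A^1$-invariant,
Lemma~\ref{lem:generators} shows that the cycle class $[Y]$ factors through
$W/(W\setminus Y)\to T_YW$. The second assertion follows.
\end{proof}

Call a smooth scheme $Y$ \emph{compactified} if it is given as a dense open in a
smooth projective scheme $\bar Y$. We argue componentwise, and put $d=\dim Y$.
By \ref{F4}, the object $H\otimes\bar Y=\underline{\Hom}(\bar Y^\vee,H)$ is
$\A^1$-invariant. It is therefore the usual rational motive of $\bar Y$, and has
a fundamental class $P^d\to H\otimes\bar Y$.

Let $U$ be smooth, and let $Z\subset U\times Y$ be closed and proper over $U$,
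with image in a closed subset $Z_0$. Then $Z$ is closed in $U\times\bar Y$.
Excision and slant product with the fundamental class define
\[
 \int_Y:\ E_Z(U\times Y)=E_Z(U\times\bar Y)\longrightarrow
 E_{Z_0\times\bar Y}(U\times\bar Y)\longrightarrow E_{Z_0}(U).
\]
By construction, this map commutes with pullback in $U$ and with multiplication
by classes from $U$. Integrations in two different variables commute. For $E=H$
it is the usual proper pushforward.

For a codimension-$d$ cycle class $c\in H_Z(U\times Y)$, define
\[
 c^*:E(Y)\longrightarrow E(U),\qquad c^*e=\int_Yc\cdot e.
\]

\begin{lemma}\label{lem:action}
Let $Y$ and $Y'$ be compactified.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item For $g:U'\to U$, one has $(g^*c)^*=g^*\circ c^*$.
\item For $f:U\to Y$ with graph $\Gamma_f$, one has $[\Gamma_f]^*=f^*$.
\item For $f:Y\to Y'$, one has $(f_*c)^*=c^*\circ f^*$.
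\item If $f:Y\to X$ is an alteration of a connected smooth scheme, then $f^*$ is
injective on $E(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) is the compatibility with pullback. It reduces (ii) to $f=\id$. In
that case Lemma~\ref{lem:diagonal} gives
$[\Delta]\cdot\mathrm{pr}_2^*e=[\Delta]\cdot\mathrm{pr}_1^*e$, and
$\int_Y[\Delta]=1$.

For (iii), the class $c\cdot[\Gamma_f]\cdot e$ on $U\times Y\times Y'$ has
support proper over $U$. Integrating in both orders and using (ii) gives
\[
 c^*f^*e=\int_Yc\cdot\int_{Y'}[\Gamma_f]\cdot e
 =\int_{Y'}\Bigl(\int_Yc\cdot[\Gamma_f]\Bigr)\cdot e=(f_*c)^*e.
\]

For (iv), embed $Y$ in $X\times Y$ as the transposed graph. If $f^*e=0$, then
$[Y]\cdot\mathrm{pr}_1^*e=0$ by Lemma~\ref{lem:diagonal}. Integration gives
$\deg(f)\,e=0$.
\end{proof}

\subsection{Descent for smooth hypercovers}
Let $X=X_{-1}$ be connected and smooth. A \emph{good hypercover} of $X$ is an
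augmented semi-simplicial scheme $X_\bullet\to X$ with the following
properties. The map $X_0\to X$ is an alteration, and for $n\geq0$ the scheme
$X_n$ is compactified and maps properly onto the $n$th matching scheme. De
Jong's theorem \cite[Theorem~4.1]{dJ} allows us to construct these inductively,
and to replace $X_n$ by a further alteration at each step. Write $d$ for the
alternating sum of the face maps.

\begin{proposition}\label{prop:exact}
For a good hypercover, the sequence
\[
 0\longrightarrow E(X)\xrightarrow{\ d^*\ }E(X_0)\xrightarrow{\ d^*\ }E(X_1)
 \longrightarrow\cdots
\]
is exact.
\end{proposition}
\begin{proof}
We use a relative form of the contractibility argument of Gillet and Soul\'e
\cite{GS}. For smooth $k$-schemes $U$ and $Y$ that are proper over $X$, put
\[
 C_q(U,Y)=\mathrm{CH}_{\dim U}(U\times_XY,q)_\Q ,
\]
summed over the components of $U$. These are motivic cohomology groups of
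$U\times Y$ with support in $U\times_XY$, and they vanish for $q<0$. They are
the morphism groups of the graded category of relative correspondences
\cite{CH,Jin}. Composition with a graph is pushforward in $Y$ or pullback in
$U$.

For every $U$ there is a spectral sequence
\begin{equation}\label{eq:ss}
 E^1_{n,q}=C_q(U,X_n)\Longrightarrow0,\qquad n\geq-1,\ q\geq0.
\end{equation}
This is homological descent for rational higher Chow groups \cite{Gei}, applied
to the proper hypercover $U\times_XX_\bullet\to U$. We recall the argument,
which covers the semi-simplicial case. For the \v Cech nerve of a proper
surjection, localization and noetherian induction allow us to shrink the reduced
base until the map has a section over a finite flat cover. By flat pullback and
pushforward, the augmented complex is then a retract of a split one. Descent for
hypercovers follows because Bloch's complexes are connective.

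We construct $s_n\in C_0(X_n,X_{n+1})$ for $n\geq-1$ such that
\begin{equation}\label{eq:contraction}
 d\circ s_n+s_{n-1}\circ d=\id_{X_n},\qquad s_{-2}=0.
\end{equation}
Suppose this has been done below $n$. Composition with the $s_m$ shows that
$E^2_{m,q}=0$ in \eqref{eq:ss} for $m<n$, for all $q$ and all $U$. No higher
differential can then leave or enter $E^2_{n,0}$, so this group vanishes. Take
$U=X_n$. The element $\id-s_{n-1}\circ d$ is killed by $d$, so it equals
$d\circ s_n$ for some $s_n$.

For $n\geq0$, parts (i)--(iii) of Lemma~\ref{lem:action} turn
\eqref{eq:contraction} into $s_n^*d^*+d^*s_{n-1}^*=\id$ on $E(X_n)$. This gives
exactness at $E(X_n)$. Part (iv) gives exactness at $E(X)$.
\end{proof}

\subsection{The graph comparison}
Consider presheaves of $\Q$-vector spaces on connected smooth schemes, extended
to all smooth schemes by products. For a complex $F$ of such presheaves, let
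$F'\in\cD$ be the sheaf associated with $U\mapsto F(\underline U)$, and put
$\Lambda(F)=H\otimes\Sigma^\infty F'$. The functor $\Lambda$ preserves colimits.
For a smooth scheme $V$, morphisms and log correspondences from $U$ to $V$
depend only on $\underline U$. Hence, with $R=\Q$,
\[
 \Lambda(\Q[V])=H\otimes V,\qquad
 \Lambda(\Q_{\tr}(V))=H\otimes\Sigma^\infty h(V).
\]

Call a presheaf \emph{negligible} if each section over a connected $U$ vanishes
on some smooth alteration of $U$. By de Jong's theorem, negligible presheaves
form a Serre class closed under direct sums.

\begin{proposition}\label{prop:negligible}
If $F$ is negligible, then $\Lambda(F)=0$.
\end{proposition}
\begin{proof}
For a good hypercover, let $K(X_\bullet)$ be the complex with $\Q[X_n]$ in
homological degree $n+1$, for $n\geq-1$. Filter it by its brutal truncations
$K_{\leq j}$. By Proposition~\ref{prop:exact}, the transition maps in the tower
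of mapping spectra from $\Lambda(K_{\leq j})$ to $E$ vanish on homotopy groups.
This holds for every $H$-module $E$, so $\Lambda K(X_\bullet)=0$.

The homology presheaves of $K(X_\bullet)$ are negligible. Indeed, a cycle over a
connected $U$ is a sum of cycles, each lying over a single map $U\to X$. Fix
this map, and let $\Omega$ be an algebraic closure of $k(U)$. Every boundary in
the semi-simplicial set $\Hom_X(\operatorname{Spec}\Omega,X_\bullet)$ has a
filler, so its augmented chain complex is acyclic. A bounding chain involves
finitely many $\Omega$-points. By properness they extend to a smooth alteration
of $U$.

Now let $C$ be any complex with negligible homology, and let $x_{-1}\in C_m(X)$
be a cycle. We choose a good hypercover of $X$ together with elements
$x_n\in C_{m+n+1}(X_n)$ satisfying $\partial x_n=d^*x_{n-1}$. This is possible
inductively: $d^*x_{n-1}$ is a cycle, and it becomes a boundary after a further
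alteration of $X_n$. We obtain a map $K(X_\bullet)[m]\to C$ whose image in
homology contains the class of $x_{-1}$.

Starting with $C^0=F$, let $C^{m+1}$ be the cone of a sum of such maps that
surjects onto the $m$th homology presheaf of $C^m$. Then $C^m$ has negligible
homology, concentrated in degrees at least $m$. Hence $\colim_mC^m=0$. Each map
$\Lambda(C^m)\to\Lambda(C^{m+1})$ is an equivalence, so $\Lambda(F)=0$.
\end{proof}

As in \cite[Proposition~3.4]{Z1}, we now compare the units by applying the graph
map level by level.

\begin{theorem}\label{thm:rational}
The unit induces an equivalence $\one_\Q^+\simeq M\Q$. In particular, $M\Q$ is
$\A^1$-invariant.
\end{theorem}
\begin{proof}
For a smooth scheme $V$, the graph map $\Q[V]\to\Q_{\tr}(V)$ is injective with
negligible cokernel. To see this, let $Z$ be an elementary correspondence from
$U$. Pull it back to a smooth alteration $U'$ whose function field contains a
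normal closure of $k(Z)/k(U)$. Every component of the pullback is finite and
birational over the normal scheme $U'$, so it is a graph.

By Proposition~\ref{prop:negligible}, the map
$H\otimes V\to H\otimes\Sigma^\infty h(V)$ is an equivalence. Apply this to the
summand $P^n$ of $(\PP^1)^n$ and use \eqref{eq:levels}. We find that the unit
$H\to H\otimes M\Q$ is an equivalence.

By Proposition~\ref{prop:swap}, the transposition is the identity on
$P\otimes P\otimes M\Q=\varphi_*(P\otimes P)$. Thus $M\Q$ lies in the plus part,
and $H\otimes M\Q=M\Q$ by \ref{F4}.
\end{proof}

\section{Power maps and the affine line}\label{sec:power}
For the \'etale topologies, the following statement is a consequence of Chen's
rigidity theorem \cite{Chen}. We need it for the Nisnevich topology.

\begin{proposition}\label{prop:divisible}
Every prime $\ell\neq p$ acts invertibly on $\A^1/0$ in $\cW$.
\end{proposition}
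\begin{proof}
Multiplication on $\A^1$ makes $\A^1/0$ a ring object with unit $[1]-[0]$. It
suffices to show that this class is divisible by $\ell$. After a change of
coordinate, we must show that $[0]-[\infty]:\one\to Y$ is divisible by $\ell$,
where $Y=\PP^1\setminus\{1\}$.

Put
\[
 G=(\PP^1,0+\infty),\qquad\widetilde G=G/\{1\},\qquad Y^\flat=(Y,0+\infty).
\]
For $a=0,\infty$, the map $P\to T_a\PP^1=T_aY$ is an equivalence, because
$(\PP^1,a)\simeq\one$. By Zariski excision,
\[
 Y/Y^\flat\simeq\PP^1/G\simeq P\oplus P,\qquad
 \PP^1/Y^\flat\simeq Y/Y^\flat\oplus G/Y^\flat .
\]
The reduced motive of $\PP^1$ maps diagonally to $\PP^1/G$. We may thus identify
$\widetilde G[1]$ with $P$ so that the boundary $\PP^1/G\to\widetilde G[1]$ is
$(1,-1)$. These identifications commute with $u_\ell$. By
Lemma~\ref{lem:power}, $u_\ell$ acts by $\ell$ on $\widetilde G$.

Let $\beta$ be the boundary map followed by the diagonal:
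\[
 \beta:\PP^1/Y^\flat\longrightarrow Y^\flat[1]\longrightarrow
 \widetilde G[1]\otimes Y=P\otimes Y .
\]
On the summand $Y/Y^\flat$, it is the diagonal
$Y/Y^\flat\to(Y/Y^\flat)\otimes Y$ followed by $(1,-1)\otimes\id$. By
Lemma~\ref{lem:diagonal}, the diagonal of $T_aY$ factors through
$T_aY\otimes\{a\}$. Composing with $Y\to\one$ shows that it is $\id\otimes[a]$.
Since $\beta$ vanishes on $\PP^1$, we obtain the residue formula
\begin{equation}\label{eq:residue}
 \id_P\otimes([0]-[\infty])+\beta|_{G/Y^\flat}\circ\kappa=0,
\end{equation}
where $\kappa:P\to G/Y^\flat$ is the remaining component of
$P\to\PP^1/Y^\flat$.

It remains to show that $\beta|_{G/Y^\flat}$ is divisible by $\ell$. Let
$Y'=G\setminus\mu_\ell$ be the preimage of $Y^\flat$ under $u_\ell$. The map
$u_\ell$ is \'etale at the rational point $1$. By Nisnevich excision,
$u_\ell:G/Y'\to G/Y^\flat$ has a section, given by the summand supported at $1$.
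The composite $\beta\circ u_\ell$ factors as
\[
 G/Y'\longrightarrow Y'[1]\xrightarrow{\ (\mathrm{incl},\,u_\ell)\ }
 \widetilde G[1]\otimes Y\xrightarrow{\ u_\ell\otimes\id\ }
 \widetilde G[1]\otimes Y.
\]
The last arrow is multiplication by $\ell$. Composing with the section and using
\eqref{eq:residue} proves the proposition.
\end{proof}

\section{The main theorems}\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:assembly} verifies the hypothesis of
Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Put $N=\underline{\Hom}(\A^1/0,M\Z[1/p])$. This object is $\varphi_*$ of the
corresponding internal Hom in $\logDM(k,\Z[1/p])$. By
Proposition~\ref{prop:divisible}, every prime acts invertibly on it. Formula
\eqref{eq:levels} identifies $M\Q$ with the rationalization of $M\Z[1/p]$.
Compactness and Theorem~\ref{thm:rational} then give
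\[
 N\simeq N\otimes\Q\simeq\underline{\Hom}(\A^1/0,M\Q)=0.
\]

If $p$ is invertible in $R$, choose a two-term free resolution of $R$ over
$\Z[1/p]$. By \eqref{eq:levels}, $MR$ is the cofiber of a map between sums of
copies of $M\Z[1/p]$, so it is $\A^1$-invariant. Since $\varphi_*$ is
conservative, the unit of $\logDM(k,R)$ is $\A^1$-invariant. Hence
$\one\simeq\omega^*\one$ and $MR\simeq HR$. The equivalences of categories
follow from Theorem~\ref{thm:main} and \ref{F4}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The algebra $\one_\Q^+$ is idempotent. Theorems~\ref{thm:main}
and~\ref{thm:rational} therefore show that $\varphi_*$ identifies $\logDM(k,\Q)$
with the rational plus part of $\logSH(k)$. A rational object with strict
\'etale descent lies in the plus part by \ref{F4}. Conversely, rational motives
with log transfers satisfy strict \'etale descent, by the usual trace argument
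\cite[\S8.4]{BPO}. This proves (i).

For (ii), $M(X)$ is dualizable by \ref{F4}. Since the unit is $\A^1$-invariant,
so is $M(X)(q)=\underline{\Hom}(M(X)^\vee(-q),\one)$. This object is therefore
$\omega^*$ of the usual motive, and the formula follows by adjunction.
\end{proof}

\begin{remark}[What remains at the characteristic]
Theorem~\ref{thm:main} is integral, but Theorem~\ref{thm:ring} shows only that
the fibre of $M\Z\to H\Z$ vanishes after inverting $p$. The fibre itself
vanishes if $k$ admits resolution of singularities, by
\cite[Theorem~8.2.11]{BPO}; we do not prove this unconditionally. All our
results concern the $\PP^1$-stable categories, and we make no claim about the
effective ones.
\end{remark}

\end{document}
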